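\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsubsection}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Higher direct images for wild quotients]{Higher direct images of the structure sheaf for symmetric products and wild quotients}
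\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the higher direct images of the structure sheaf vanish for every resolution of a symmetric product of a smooth quasi-projective variety, with no restriction on the dimension, the number of factors or the characteristic. For linear actions of $\Z/p$ in characteristic $p$ we compute all higher direct images and list the representations for which they vanish. We then determine the finite groups for which vanishing holds for every linear action.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over the complex numbers, the quotient of a smooth variety by a finite group has rational singularities \cite{Vi}. Chatzistamatiou and R\"ulling \cite{CR} extended this to characteristic $p$ for groups of order prime to $p$. If $p$ divides the order, the quotient is often not Cohen--Macaulay, and then the higher direct images of $\OO$ and of $\omega$ under a resolution cannot both vanish. One can still ask about $\OO$ alone. We answer this question for symmetric products and for linear actions of order $p$.

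Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A variety is an integral separated $k$-scheme of finite type. A \emph{resolution} of a normal variety $T$ is a proper birational morphism $\pi:Y\to T$ from a smooth variety. We call it \emph{acyclic} if $R\pi_*\OO_Y=\OO_T$. There are three main results.

\begin{introthm}\label{thm1}
Let $X$ be a smooth quasi-projective variety, or more generally a normal quasi-projective variety with a projective acyclic resolution. Let $G\subset S_n$ be a subgroup such that $[S_n:G]$ is prime to $p$, or such that $p^2\nmid |G|$. Then every resolution of $X^n/G$ is acyclic. In particular,
\[R\pi_*\OO_Y=\OO_{\Sym^nX}\]
for every $n$ and every resolution $\pi:Y\to \Sym^nX$. Moreover, if $P\subset G$ is a Sylow $p$-subgroup, then $X^n/P$ has a projective acyclic resolution.
\end{introthm}

For smooth projective $X$ it follows that $H^*(Y,\OO_Y)$ is the singular cohomology, with coefficients in $k$, of the $n$-th symmetric product of a wedge of spheres (Corollary \ref{topology}).

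Next, let $G=\langle\sigma\rangle$ have order $p$ and act linearly and non-trivially on a vector space $V$. Put $S=k[V]$ and $D=\sigma-1$. Choose linear coordinates $x_{s,j}$, $0\le j<n_s$, with $Dx_{s,j}=x_{s,j+1}$, where $x_{s,n_s}:=0$. Thus the $n_s\le p$ are the sizes of the Jordan blocks. Give $x_{s,j}$ the \emph{weight} $j$, and let $I_m\subset S$ be the span of the monomials of weight at least $m$.

\begin{introthm}\label{thm2}
For every resolution $\pi:Y\to V/G$, the $S^G$-module $H^i(Y,\OO_Y)$ is the $i$-th cohomology of the complex
\[C:\quad S\xrightarrow{D} I_1\xrightarrow{D^{p-1}} I_p\xrightarrow{D} I_{p+1}\xrightarrow{D^{p-1}} I_{2p}\xrightarrow{D}\cdots,\]
with $S$ in degree $0$. The following are equivalent:
\begin{enumerate}
\item $\pi$ is acyclic.
\item $R^1\pi_*\OO_Y=0$.
\item All Jordan blocks have size $1$ or $p$, except for at most one block of size $2$ or $p-1$.
\end{enumerate}
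\end{introthm}

The last theorem says that, as a condition on the abstract group, the hypothesis of \cite{CR} can be weakened in exactly one case.

\begin{introthm}\label{thm3}
Let $G$ be a finite group.
\begin{enumerate}
\item Suppose that $p\nmid|G|$, or that $p=2$ and $4\nmid|G|$. Then for every representation $V$ of $G$, every resolution of $V/G$ is acyclic.
\item In all other cases there is a representation $V$ such that $V/G$ has a normal projective birational model $Y'$ with $H^1(Y',\OO_{Y'})\ne0$, and such that $R^1\pi_*\OO_Y\neq0$ for every resolution $\pi:Y\to V/G$.
\end{enumerate}
\end{introthm}

The case $p\nmid |G|$ of Theorem \ref{thm3} is \cite[Theorem~2]{CR}. For arbitrary finite quotients, vanishing is known with $W\OO\otimes\mathbb{Q}$ in place of $\OO$ \cite{CR2}, and the Frobenius-stable parts of the higher direct images are studied in \cite{BBK}. Symmetric products of surfaces can be treated by Frobenius splitting of the Hilbert scheme \cite{KT}, \cite[Chapter~7]{BK}, which uses that the Hilbert--Chow morphism is crepant. Wild quotients with $R^1\pi_*\OO\ne0$ have been known at least since Artin \cite{Ar}.

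Linear $\Z/p$-quotients were studied by Yasuda \cite{Ya}. Resolutions for such quotients are constructed by Fan and Li \cite{FL}. Posva, R\"osler and Yasuda \cite{PRY} resolve the analogous $\alpha_p$-quotients by passing to a tame stack and destackifying it, and we take the same route. What is new in Theorem \ref{thm2} is the computation of the cohomology, not the existence of a resolution.

These results concern quotients only. They do not settle the larger problem of describing the singularities with acyclic resolutions in characteristic $p$. In particular, we do not decide whether strongly $F$-regular singularities are among them. We also do not construct a resolution of $\Sym^nX$ itself. The last sentence of Theorem \ref{thm1} gives a smooth alteration of degree prime to $p$ without higher direct images, and this is all the proof needs.

Here is the method. The Rees algebra of $I_\bullet$ degenerates the action of $\Z/p$ to an action of $\alpha_p$ (compare \cite{TO}, \cite{TY}). Away from the degenerated fixed locus this action is free. So the blow-up of $V/G$ defined by $I_\bullet$ has only tame singularities, and its structure sheaf has a periodic resolution. Pushing this resolution forward gives $C$. The filtration is intrinsic, so the construction globalizes to the cyclic power $Z^p/(\Z/p)$ of any smooth quasi-projective $Z$, where all Jordan blocks have size $p$. A Sylow subgroup of $S_n$ is a product of iterated wreath products of $\Z/p$, and an argument going back to Dold \cite{Do} allows us to iterate. The correspondences of \cite{CR} then take us from the Sylow subgroup to $S_n$.

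In \textsection1 we state the results we quote and study the cohomology of permutation quotients. Theorem \ref{thm2} is proved in \textsection2, and Theorem \ref{thm1} in \textsection3. In \textsection4 we prove Theorem \ref{thm3} and end with some questions.

\section{Acyclic resolutions}

\subsection{Tame models}
We quote three theorems.

\begin{thm}[Chatzistamatiou--R\"ulling]\label{CR}
Let $\pi:Y\to T$ be a resolution of a normal variety.
\begin{enumerate}
\item Up to isomorphism, the sheaves $R^i\pi_*\OO_Y$ do not depend on the resolution.
\item Let $h:Z\to T$ be a proper, surjective and generically finite morphism of degree prime to $p$, where $Z$ is a smooth variety. If $R^ih_*\OO_Z=0$ for all $i>0$, then $\pi$ is acyclic.
\end{enumerate}
\end{thm}

Part (1) is contained in \cite[Theorem~1]{CR}. For (2), it is shown in \cite[\textsection3.2]{CR} that $H^i(\pi^{-1}U,\OO)$ embeds in $H^i(h^{-1}U,\OO)$ for every open $U\subset T$. The case of finite $h$ is \cite[Theorem~2]{CR}.

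\begin{thm}[Bergh \cite{Be}]\label{Bergh}
Let $\mathcal{Y}$ be a smooth Deligne--Mumford stack of finite type over $k$, with finite inertia, diagonalizable stabilizers and trivial generic stabilizer. After a finite sequence of blow-ups in smooth nowhere dense centers and root constructions along smooth divisors, its coarse space becomes smooth.
\end{thm}

\begin{thm}[Ishii--Yoshida \cite{IY}]\label{IY}
If $g:Y'\to Y$ is a proper birational morphism from a normal variety to a smooth variety, then $R^1g_*\OO_{Y'}=0$.
\end{thm}

\begin{definition}
A variety $Y$ is a \emph{tame $\Gm$-quotient} if it carries a quasi-coherent sheaf of graded domains $\mathcal{A}=\bigoplus_{m\in\Z}\mathcal{A}_m$ such that:
\begin{itemize}
\item[(i)] $\mathcal{A}_0=\OO_Y$ and $\mathcal{A}_{-1}\neq0$;
\item[(ii)] $Q=\Spec_Y\mathcal{A}$ is a smooth variety;
\item[(iii)] locally on $Y$, the algebra $\mathcal{A}$ has a homogeneous unit of positive degree prime to $p$.
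\end{itemize}
\end{definition}

\begin{lemma}\label{tame}
A tame $\Gm$-quotient is normal and has a projective acyclic resolution.
\end{lemma}

\begin{proof}
Restrict to an open subset of $Y$ on which there is a unit $u$ as in (iii), of degree $e$. Let $H\subset Q$ be defined by $u=1$. The action map $\Gm\times H\to Q$ is a $\mu_e$-torsor, hence \'etale. Therefore $H$ is smooth, $[Q/\Gm]=[H/\mu_e]$, and $Y=H/\mu_e$.

Thus $Y$ is normal and is globally the coarse space of $[Q/\Gm]$. This stack satisfies the hypotheses of Theorem \ref{Bergh}; its generic stabilizer is trivial by (i). A blow-up of a tame stack induces a projective morphism of coarse spaces, and a root construction induces an isomorphism. So $Y$ has a projective resolution. Locally, a connected component of $H$ is a finite cover of $Y$ of degree dividing $e$. The resolution is therefore acyclic by Theorem \ref{CR}(2).
\end{proof}

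\subsection{Permutation quotients}

\subsubsection{}\label{dold}
Let $G\subset S_n$ be any subgroup. For a $k$-vector space $M$ put $\Gamma^G(M)=(M^{\otimes n})^G$, and apply this functor degreewise to cosimplicial vector spaces. By the Dold--Kan correspondence, a quasi-isomorphism of cosimplicial vector spaces is a homotopy equivalence, and two cosimplicial vector spaces with isomorphic cohomology are homotopy equivalent. Any functor applied degreewise preserves cosimplicial homotopies. Hence $\Gamma^G$ preserves quasi-isomorphisms, and $H^*(\Gamma^GM^\bullet)$ depends only on $H^*(M^\bullet)$. This is the cosimplicial form of Dold's argument \cite{Do}.

\begin{lemma}\label{cech}
Let $Z$ be a quasi-projective variety. Choose a finite affine open cover $\{U_\alpha\}$ of $Z$ such that the $U_\alpha^n$ cover $Z^n$, and let $M^\bullet$ be the cosimplicial \v{C}ech complex of $\OO_Z$. Then
\[H^i(Z^n/G,\OO)=H^i(\Gamma^GM^\bullet).\]
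\end{lemma}

\begin{proof}
Such a cover exists because any $n$ points of $Z$ lie in an affine open subset. Let $N_\bullet\to Z$ be its \v{C}ech nerve, so that $N_j=\Spec M^j$ and $N_j^n/G=\Spec\Gamma^GM^j$. The morphisms $\epsilon_j:N_j^n/G\to Z^n/G$ are affine. Hence the sheaves $\epsilon_{j*}\OO$ have no higher cohomology.

The augmented simplicial scheme $N_\bullet\times_ZU_\alpha\to U_\alpha$ has an extra degeneracy. So does its image under the functor $T\mapsto T^n/G$, and this image is the restriction of $\epsilon_\bullet$ to $U_\alpha^n/G$. These open subsets cover $Z^n/G$, so $\OO\to\epsilon_{\bullet*}\OO$ is a quasi-isomorphism. Now take global sections.
\end{proof}

\begin{proposition}\label{powers}
Let $h:Z\to X$ be a projective acyclic resolution of a normal quasi-projective variety. Then the induced morphism $h':Z^n/G\to X^n/G$ is projective and birational, and $Rh'_*\OO=\OO$.
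\end{proposition}

\begin{proof}
The morphism $h'$ is proper and birational with quasi-projective source, hence projective. The sets $U^n/G$, for $U\subset X$ affine open, cover $X^n/G$. So we may assume $X=\Spec R$. Then $R\to M^\bullet$ is a quasi-isomorphism. By \ref{dold} so is $\Gamma^GR\to\Gamma^GM^\bullet$, and Lemma \ref{cech} gives the claim.
\end{proof}

\section{Linear actions of order $p$}

In this section we use the notation of Theorem \ref{thm2}. We set $\lambda_{2j}=jp$ and $\lambda_{2j+1}=jp+1$, so that $C^i=I_{\lambda_i}$.

\subsection{The Rees algebra}

\subsubsection{}\label{filtration}
We have $D^p=0$, $D^{p-1}=1+\sigma+\dots+\sigma^{p-1}$, and
\[D(fg)=D(f)g+fD(g)+D(f)D(g).\]
It follows that $D(I_m)\subset I_{m+1}$ for all $m\in\Z$. So $C$ is a subcomplex of the usual periodic complex computing $H^*(G,S)$. On $\gr S=k[x_{s,j}]$ the operator $D$ induces the derivation $\partial$ with $\partial x_{s,j}=x_{s,j+1}$. Since $x_{s,j}=D^jx_{s,0}$, we also get a description without coordinates:
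\begin{equation}\label{intrinsic}
I_m=\bigl(D^{j_1}f_1\cdots D^{j_r}f_r\ ;\ f_1,\dots,f_r\in S,\ j_1+\dots+j_r\ge m\bigr).
\end{equation}

\subsubsection{}
Let $B=\bigoplus_{m\in\Z}I_mt^m\subset S[t,t^{-1}]$. It is the polynomial ring on
\[a=t^{-1}\ \text{ of degree }-1,\qquad y_{s,j}=x_{s,j}t^j\ \text{ of degree }j.\]
Let $G$ act trivially on $t$, and put $A=B^G$. The operator $\delta=tD$ is an $A$-linear endomorphism of $B$ of degree one, and
\[\sigma=1+a\delta,\qquad \delta^p=0,\qquad \ker\delta=A,\qquad \delta y_{s,j}=y_{s,j+1}.\]
It induces a derivation of $B/aB$. Let $W=\Spec B$, and let $W^\circ\subset W$ be the complement of the common zero locus of the $y_{s,j}$ with $j\geq1$.

\begin{lemma}\label{key}
Let $w\in W^\circ$ be a closed point, with image $q\in\Spec A$.
\begin{enumerate}
\item There is $b\in B$ with $(\delta^{p-1}b)(w)\neq0$.
\item $\Spec A$ is smooth at $q$.
\item There is a homogeneous $u\in A$, of positive degree prime to $p$, with $u(w)\ne0$.
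\end{enumerate}
\end{lemma}

The argument for (2) is a special case of the theorem of Kir\'aly and L\"utkebohmert \cite{KL}.

\begin{proof}
Choose $s$ and $j\ge1$ with $y_{s,j}(w)\ne0$, taking $j$ maximal for this $s$. Put $y=y_{s,j}$ and $z=y_{s,j-1}-y_{s,j-1}(w)$. Then $z(w)=0$, $\delta z=y$ and $(\delta y)(w)=0$.

The non-leading coefficients of $\prod_i(T-\sigma^iy)$ are homogeneous invariants of positive degree. Since $y(w)\neq0$, one of them, say $g$, does not vanish at $w$. For (3) it therefore suffices to find a homogeneous $f\in A$ of degree prime to $p$ with $f(w)\neq0$; then we take $u=fg^{pN}$ with $N\gg0$.

\emph{1st Case: $a(w)\ne0$.} Then $(\sigma z)(w)=a(w)y(w)\neq z(w)$, so the orbit of $w$ is free. This gives (2). For (1), take $b$ equal to $1$ at $w$ and to $0$ at the other points of the orbit, and use $a^{p-1}\delta^{p-1}=\sum_i\sigma^i$. For (3), take $f=a$.

\emph{2nd Case: $a(w)=0$.} Since $\delta$ is a derivation modulo $a$ and $z(w)=0$, we have
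\[(\delta^{p-1}z^{p-1})(w)=(p-1)!\,y(w)^{p-1}\ne0.\]
This proves (1).

The group $G$ acts trivially modulo $a$. So it acts on $O=\OO_{W,w}$, we have $O^G=\OO_{\Spec A,q}$, and $D(O)\subset aO$. Put $z_i=\sigma^iz$. For $0<i<p$ the element
\[z_i-z=a(y+\sigma y+\dots+\sigma^{i-1}y)\]
is $a$ times a unit of $O$. Given $f\in O$, define $f_0=f$ and $f_i=D(f_{i-1})/(z_i-z)$ for $0<i<p$. These elements lie in $O$. They are the divided differences of the values $f,\sigma f,\dots,\sigma^if$ at the nodes $z_0,\dots,z_i$.

By Newton's formula, the unique polynomial $F$ of degree $<p$ with $F(z_i)=\sigma^if$ for all $i$ has coefficients in $O$. By uniqueness these coefficients are invariant. As $f=F(z)$, we obtain
\[O=\bigoplus_{i=0}^{p-1}O^Gz^i.\]
So the regular ring $O$ is free over $O^G$, and $O^G$ is regular. This proves (2).

Let $\theta$ be the Euler derivation of $B$, given by $\theta f=\deg(f)f$ on homogeneous elements. Both $\theta$ and $\delta$ define tangent vectors at $w$. They are linearly independent, because
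\[(\delta z)(w)\neq0,\qquad (\delta y)(w)=0,\qquad (\theta y)(w)=j\,y(w)\ne0;\]
here we use $0<j<p$. Since $O=O^G[z]$, the tangent vectors at $w$ that kill $A$ form a space of dimension at most one. This space contains $\delta$, so it does not contain $\theta$. Hence $\deg(f)f(w)\neq0$ in $k$ for some homogeneous $f\in A$, and (3) follows.
\end{proof}

\subsection{The cohomology of a resolution}

\begin{proposition}\label{model}
Let $Y_V=\Proj\bigl(\bigoplus_{m\ge0}I_m^G\bigr)$. Then $Y_V\to V/G$ is projective and birational, $Y_V$ is a tame $\Gm$-quotient with $\mathcal{A}=\bigoplus_{m\in\Z}\OO_{Y_V}(m)$, and
\[H^i(Y_V,\OO)\cong H^i(C)\]
as $S^G$-modules for all $i$.
\end{proposition}

\begin{proof}
The graded ring in question is $A_{\ge0}$, which is finitely generated over $A_0=S^G$. Outside the fixed locus all $I_m$ are unit ideals, so the morphism is birational.

Every element of $B$ of positive degree vanishes on $W\setminus W^\circ$. By Lemma \ref{key}(3) we can therefore choose homogeneous $u_1,\dots,u_l\in A$, of positive degrees prime to $p$, whose non-vanishing loci have union exactly $W^\circ$. Then $Y_V$ is covered by the affine schemes $\Spec(A_{u_\nu})_0$. Over such a chart $\Spec\mathcal{A}$ is $\Spec A_{u_\nu}$, which is smooth by Lemma \ref{key}(2). Moreover $a\in A_{-1}$. So $Y_V$ is a tame $\Gm$-quotient.

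Let $u$ be a non-empty product of some of the $u_\nu$. The set $\delta^{p-1}(B_u)$ is an ideal of $A_u$, and by Lemma \ref{key}(1) it is the unit ideal. Thus $\ker\delta=\im\delta^{p-1}$ on $B_u$. By induction on $r$ this gives $\ker\delta^r=\im\delta^{p-r}$ for $0<r<p$. Indeed, if $\delta^rf=0$ then $\delta^{r-1}f=\delta^{p-1}b$ for some $b$, and $f-\delta^{p-r}b\in\ker\delta^{r-1}$. In particular we have an exact sequence
\begin{equation}\label{periodic}
0\to (A_u)_0\to (B_u)_{0}\xrightarrow{\delta}(B_u)_{1}\xrightarrow{\delta^{p-1}}(B_u)_{p}\xrightarrow{\delta}(B_u)_{p+1}\to\cdots.
\end{equation}

Write $\check{C}(-)$ for the alternating \v{C}ech complex with respect to $u_1,\dots,u_l$. The complex $\check{C}(A)_0$ computes $H^*(Y_V,\OO)$. By \eqref{periodic} it is quasi-isomorphic to the total complex of the first quadrant double complex whose $i$-th column is $\check{C}(B)_{\lambda_i}$.

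The complex $\check{C}(B)$ computes $H^*(W^\circ,\OO)$. The local cohomology of $B$ along $W\setminus W^\circ$ has a basis of Laurent monomials in which $a$ and the $y_{s,0}$ have non-negative exponents and every $y_{s,j}$ with $j\ge1$ has a negative exponent. There is at least one variable of the last kind, so all these monomials have negative degree. Hence $B_m\to\check{C}(B)_m$ is a quasi-isomorphism for $m\ge0$. The total complex is therefore quasi-isomorphic to $B_{\lambda_0}\to B_{\lambda_1}\to\cdots$, which is $C$. All maps used are $A_0$-linear.
\end{proof}

\subsection{The vanishing criterion}

\subsubsection{}
Put $\Lambda=k[\partial]/(\partial^p)$, acting on tensor products by the Leibniz rule. Free $\Lambda$-modules are the same as projective ones, and the same as injective ones. Hence if two terms of a short exact sequence are free, so is the third. The tensor product of a free module with any module is free.

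For $1\le n\le p$ let $P_n=k[x_0,\dots,x_{n-1}]$, with $\partial x_j=x_{j+1}$ and $\partial x_{n-1}=0$. Let $\bar{P}_n=P_n/(x_0^p)$, and let $\bar{P}_n^m$ be its part of polynomial degree $m$. The polynomials of degree $<p$ in $x_0$ form a submodule of $P_n$ isomorphic to $\bar{P}_n$. So
\[P_n\cong k[x_0^p]\otimes\bar{P}_n\]
as $\Lambda$-modules, compatibly with weights. The next lemma is the infinitesimal analogue of a result of Almkvist and Fossum \cite{AF}.

\begin{lemma}\label{AF}
The module $\bar{P}_n^m$ is free if $m+n>p$.
\end{lemma}

\begin{proof}
For $n\ge2$, multiplication by $x_{n-1}$ gives an exact sequence
\[0\to\bar{P}_n^{m-1}\to\bar{P}_n^m\to\bar{P}_{n-1}^m\to0.\]
For $0<m<p$ the module $\bar{P}_p^m$ is a direct summand of $\Lambda^{\otimes m}$, hence free. Descending induction on $n$ now proves the lemma for $m<p$. For $m\ge p$ we use induction on $m$ and, for fixed $m$, ascending induction on $n$, starting from $\bar{P}_1^m=0$. The left term is free because $m-1+n>p$ for $n\ge2$.
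\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{model} and Lemma \ref{tame}, $Y_V$ has an acyclic resolution. This is a resolution of $V/G$ with cohomology $H^*(C)$. By Theorem \ref{CR}(1) the same holds for every resolution. It remains to prove the equivalences, of which (1)$\Rightarrow$(2) is trivial.

\emph{(3)$\Rightarrow$(1).} By Lemma \ref{AF}, $P_n$ is the direct sum of a free module and
\[M_n=k[x_0^p]\otimes\bigoplus_{m\le p-n}\bar{P}_n^m,\]
compatibly with weights. The modules $M_1$ and $M_p$ are trivial and have weight zero. The modules $M_2$ and $M_{p-1}$ are direct sums of cyclic modules generated in weight zero, namely by powers of $x_0$. So under (3), the module $\gr S=\bigotimes_sP_{n_s}$ is the direct sum of a free module and of cyclic modules of length $<p$ generated in weight zero. Consequently, on $\gr S$,
\begin{itemize}
\item $\ker\partial^{p-1}/\im\partial$ is concentrated in weight $0$;
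\item $\ker\partial/\im\partial^{p-1}$ is concentrated in weights $<p$.
\end{itemize}

Filter $C$ by the subcomplexes $C(l)$, $l\geq0$, with $C(l)^i=I_{\lambda_i+l}$. This filtration is finite in each polynomial degree. For $i>0$, the group $H^i(C(l)/C(l+1))$ is the part of weight $\lambda_i+l$ of the first of the above groups if $i$ is odd, and of the second if $i$ is even. It vanishes, since $\lambda_i\ge1$ for $i$ odd and $\lambda_i\ge p$ for $i>0$ even. Hence $H^i(C)=0$ for $i>0$.

\emph{(2)$\Rightarrow$(3).} Suppose that (3) fails. We must find $f\in I_1$ with $D^{p-1}f=0$ and $f\notin DS$. The ring $S$ is multigraded by the Jordan blocks, and we look for $f$ in one graded piece $M$. There are two possibilities.
\begin{itemize}
\item There are two blocks, with coordinates $x_j$ and $x'_j$, of sizes $n,n'\in[2,p-1]$. Let $M$ be the span of the $x_ix'_j$, and put $e=x_0x'_0$, $\tau=n+n'-2$.
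\item There is a block, with coordinates $x_j$, of size $n\in[3,p-2]$. Let $M$ be the span of the $x_ix_j$, and put $e=x_0^2$, $\tau=2n-2$.
\end{itemize}
In both cases $M$ is a $G$-stable direct summand of $S$, its largest weight is $\tau$, and $M=ke\oplus(M\cap I_1)$. Its dimension is $nn'$ or $n(n+1)/2$. This is prime to $p$ and larger than $\tau+1$.

If $\tau<p-1$, then $D^{\tau+1}=0$ on $M$, and in particular $D^{p-1}=0$. As $\dim M>\tau+1$, the module $M$ is not cyclic. So $\dim M/DM\ge2$, and any $f\in (M\cap I_1)\setminus DM$ will do.

If $\tau\geq p-1$, then $\partial^{p-1}e\ne0$ by the Leibniz rule, because the coefficients $\binom{p-1}{j}$ are non-zero and $p$ is odd. So every element of $M$ killed by $D^{p-1}$ lies in $I_1$. Since $p\nmid\dim M$, the module $M$ is not free over $k[G]$. Hence there is $f\in M\setminus DM$ with $D^{p-1}f=0$.
\end{proof}

\begin{example}
Let $p$ be odd, and let $V$ have $2m$ blocks of size $2$. The invariant
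\[u=\prod_{r=1}^m(x_{2r-1,0}\,x_{2r,1}-x_{2r-1,1}\,x_{2r,0})\]
lies in $I_m$ and spans a trivial direct summand of $S$. So it defines a non-zero class in every $H^i(G,S)$, and hence $R^i\pi_*\OO_Y\ne0$ whenever $\lambda_i\le m$. For $2m>p$ these singularities are terminal (see \cite{Ya}, \cite{FL}).
\end{example}

\section{Symmetric products}

\subsection{Cyclic powers}
We write $C_p\subset S_p$ for the subgroup generated by a $p$-cycle $\sigma$.

\begin{proposition}\label{cyclic}
Let $X$ be a normal quasi-projective variety with a projective acyclic resolution. Then $X^p/C_p$ is again such a variety.
\end{proposition}

\begin{proof}
The quotient is normal and quasi-projective. Let $Z\to X$ be a projective acyclic resolution. By Proposition \ref{powers} it suffices to find a projective acyclic resolution of $T=Z^p/C_p$. We may assume $r=\dim Z>0$.

Let $\mathcal{S}$ be the direct image of $\OO_{Z^p}$ on $T$, and put $D=\sigma-1$. Define ideals $\mathcal{I}_m\subset\mathcal{S}$ by formula \eqref{intrinsic}, and set
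\[Y=\Proj_T\Bigl(\bigoplus_{m\geq0}\mathcal{I}_m^{C_p}\Bigr).\]
Since $D$ is $\OO_T$-linear, the $\mathcal{I}_m$ are coherent, and the construction commutes with flat base change on $T$. Away from the image of the diagonal we have $\mathcal{I}_m=\mathcal{S}$ for all $m$. There $T$ is smooth, $Y=T$, and $\bigoplus_m\OO_Y(m)=\OO_T[t,t^{-1}]$.

Let $z\in Z$ be a closed point. Choose an affine neighborhood $U$ with an \'etale morphism $U\to\A^r$, and put $V=(\A^r)^p$. The morphism $U^p\to V$ induces an equivariant isomorphism between the completed local rings at the fixed point $(z,\dots,z)$ and at its image. The completed local rings of the two quotients are the corresponding rings of invariants. Hence the image of $(z,\dots,z)$ has an open neighborhood $T'\subset U^p/C_p$ such that $T'\to V/C_p$ is \'etale and
\[Z^p\times_TT'\cong V\times_{V/C_p}T'.\]
By \eqref{intrinsic}, the graded algebra defining $Y$ restricts on $T'$ to the pull-back of the one defining $Y_V$.

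It now follows from Proposition \ref{model} that $\rho:Y\to T$ is projective and birational, and that $Y$ is a tame $\Gm$-quotient. All Jordan blocks of $V$ have size $p$. So Proposition \ref{model}, Theorem \ref{thm2} and flat base change give $R\rho_*\OO_Y=\OO_T$. Finally, compose $\rho$ with the resolution of Lemma \ref{tame}.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\dim X>0$. Let $\mathcal{C}$ be the class of normal quasi-projective varieties that have a projective acyclic resolution. It is closed under products by the K\"unneth formula, and under $X\mapsto X^p/C_p$ by Proposition \ref{cyclic}. We claim that $X^n/P\in\mathcal{C}$.

Suppose first that $[S_n:G]$ is prime to $p$, so that $P$ is a Sylow subgroup of $S_n$. Put $P_0=1$ and $P_e=P_{e-1}\wr C_p\subset S_{p^e}$. Then
\[X^{p^e}/P_e=\bigl(X^{p^{e-1}}/P_{e-1}\bigr)^p/C_p,\]
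which lies in $\mathcal{C}$ by induction. If $n=\sum_ec_ep^e$ is the expansion of $n$ in base $p$, then $P$ is conjugate to $\prod_eP_e^{c_e}$. Thus $X^n/P\cong\prod_e(X^{p^e}/P_e)^{c_e}$ lies in $\mathcal{C}$.

Suppose next that $p^2\nmid|G|$. Then $P$ is generated by a product of $m\ge0$ disjoint $p$-cycles, and
\[X^n/P\cong\bigl((X^m)^p/C_p\bigr)\times X^{n-mp}\]
lies in $\mathcal{C}$. This proves the claim.

Let $Z\to X^n/P$ be a projective acyclic resolution. The morphism $X^n/P\to X^n/G$ is finite of degree $[G:P]$, which is prime to $p$. So the composition $h:Z\to X^n/G$ satisfies the hypotheses of Theorem \ref{CR}(2), and every resolution of $X^n/G$ is acyclic.
\end{proof}

\begin{corollary}\label{topology}
Let $X$ be a smooth projective variety, and let $G$ be as in Theorem \ref{thm1}. Let $K$ be a wedge of spheres, with $h^i(X,\OO_X)$ spheres of dimension $i$ for each $i>0$. Then for every resolution $Y$ of $X^n/G$ and every $i$,
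\[H^i(Y,\OO_Y)\cong H^i_{\mathrm{sing}}(K^n/G,k).\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm1} and Lemma \ref{cech}, the left side is $H^i(\Gamma^GM^\bullet)$, where $H^*(M^\bullet)=H^*(X,\OO_X)$. Realize $K$ by a simplicial set $K_\bullet$ that is finite in each degree. By \ref{dold} we may replace $M^\bullet$ by the space of $k$-valued functions on $K_\bullet$. Then $\Gamma^GM^\bullet$ becomes the space of functions on $K_\bullet^n/G$, whose realization is $K^n/G$.
\end{proof}

For example, if $X$ is a Calabi--Yau variety of dimension $d$, with $H^i(X,\OO_X)=0$ for $0<i<d$, then $K=S^d$. By the Dold--Thom theorem, the groups on the right for $G=S_n$ tend to $H^i(K(\Z,d),k)$ as $n\to\infty$.

\begin{corollary}
In the situation of Theorem \ref{thm1}, put $T=X^n/G$ and $N=\dim T$. Let $\omega_T^\bullet$ be the dualizing complex of $T$ over $k$. Then for every resolution $\pi:Y\to T$,
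\[R^i\pi_*\omega_Y\cong\mathcal{H}^{i-N}(\omega_T^\bullet).\]
In particular, $\pi$ is a rational resolution exactly over the Cohen--Macaulay locus of $T$.
\end{corollary}

\begin{proof}
Apply Grothendieck duality to $R\pi_*\OO_Y=\OO_T$.
\end{proof}

\section{Arbitrary finite groups}

\subsection{Effaceable classes}
Let $V$ be a representation of a finite group $G$. Put $S=k[V]$, and let $S^+$ be the ideal of the origin. It is a $G$-stable direct summand of $S$.

\begin{definition}
A class $c\in H^1(G,S^+)$ is \emph{effaceable} if there is a normal $G$-variety $V'$, with an equivariant projective birational morphism $V'\to V$, such that $c$ maps to zero in $H^1(G,\OO(U))$ for every $G$-stable affine open $U\subset V'$.
\end{definition}

The groups $H^1(G,\OO(U))$ form a quasi-coherent sheaf on $V'/G$. So it suffices to check the condition on one cover by $G$-stable affine open subsets.

\begin{lemma}\label{efface}
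Let $c\ne0$ be effaceable, with $V'$ as above. Then $H^1(V'/G,\OO)\ne0$, and $H^1(Y,\OO_Y)\ne0$ for every resolution $Y$ of $V/G$.
\end{lemma}

\begin{proof}
Fix a cocycle representing $c$ and a $G$-stable affine cover $\{U_\alpha\}$ of $V'$. On $U_\alpha$ write $c(g)=gb_\alpha-b_\alpha$. The differences $b_\alpha-b_\beta$ are invariant and form a \v{C}ech cocycle on $V'/G$. If it were a coboundary, we could modify the $b_\alpha$ by invariants so that they glue to an element of $\OO(V')=S$. This would give $c=0$.

Now let $Y''$ be a normal variety, proper and birational over both $Y$ and $V'/G$. Since $V'/G$ is normal, $H^1(V'/G,\OO)$ embeds in $H^1(Y'',\OO)$. The latter equals $H^1(Y,\OO)$ by Theorem \ref{IY}.
\end{proof}

\begin{lemma}\label{induce}
If a subgroup $H\subset G$ has a representation with a non-zero effaceable class, then so does $G$.
\end{lemma}

\begin{proof}
Let $V_H$, $S_H$, $V'_H$ and $c$ be the data for $H$. Let $V$ and $V'$ be the varieties of $H$-equivariant maps from $G$ to $V_H$ and to $V'_H$. They are products of $[G:H]$ copies of $V_H$ and $V'_H$. So $V$ is a representation of $G$, and $V'\to V$ is an equivariant projective birational morphism with normal source.

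The ring $S=k[V]$ is the tensor product of the translates $gS_H$, for $g\in G/H$. Hence $\bigoplus_ggS_H^+=\Ind_H^GS_H^+$ is a direct summand of $S^+$. By Shapiro's lemma, the corestriction of $c$ is a non-zero class in $H^1(G,S^+)$.

Let $U\subset V'$ be a $G$-stable affine open subset. Pulling back along the $H$-equivariant projection $V'\to V'_H$, we see that the image of $c$ in $H^1(H,\OO(U))$ vanishes locally on $U/H$. So it is zero, and so is its corestriction.
\end{proof}

\begin{lemma}\label{examples}
Each of the following groups $H$ has a representation with a non-zero effaceable class: $\Z/p$ if $p$ is odd, and $\Z/4$ and $(\Z/2)^2$ if $p=2$.
\end{lemma}

\begin{proof}
Suppose first that $H=\langle\sigma\rangle$ is cyclic, and put $D=\sigma-1$. An invariant $u\in S^+$ defines a cocycle with $c(\sigma)=u$, and its class is zero if and only if $u\in DS$.

Assume that $u$ is integral over an ideal $J$ generated by invariants of the form $g=Db$. Consider the chart of the normalized blow-up of $J$ on which $g$ generates $J$. There $u/g$ is a regular invariant function, and $u=D(bu/g)$. So $c$ is effaceable.

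\emph{1st Case: $H=\Z/p$, $p$ odd.} Let $S=k[x_1,y_1,x_2,y_2]$, with $Dy_i=x_i$ and $Dx_i=0$. Take $J=(x_1,x_2)$ and $u=x_1y_2-x_2y_1\in J$. The part of $DS$ of bidegree $(1,1)$ is spanned by $x_1y_2+x_2y_1$ and $x_1x_2$. It does not contain $u$.

\emph{2nd Case: $H=\Z/4$, $p=2$.} Let $S=k[x_i,y_i,z_i\,;\,i=1,2]$, with $Dz_i=y_i$, $Dy_i=x_i$ and $Dx_i=0$. Let $J$ be generated by the invariants
\[x_i=Dy_i,\qquad y_i^2+x_iy_i=D(z_i^2+x_iz_i),\qquad i=1,2.\]
The element
\[u=y_1y_2+x_1y_2+x_1z_2+x_2z_1\]
is invariant. It is integral over $J$, because $u-y_1y_2\in J$ and $(y_1y_2)^2\in J^2$.

On the part of bidegree $(1,1)$, let $\ell$ be the sum of the coefficients of the four monomials $y_1z_2$, $x_1z_2$, $y_1y_2$ and $z_1x_2$. Then $\ell$ vanishes on
\begin{align*}
D(z_1z_2)&=y_1z_2+z_1y_2+y_1y_2,\\
D(y_1z_2)&=x_1z_2+y_1y_2+x_1y_2,\\
D(z_1y_2)&=z_1x_2+y_1y_2+y_1x_2.
\end{align*}
The images under $D$ of the other six monomials lie in the span of $x_1y_2$, $y_1x_2$ and $x_1x_2$, where $\ell$ also vanishes. Since $\ell(u)=1$, we have $u\notin DS$.

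\emph{3rd Case: $H=\langle\sigma,\tau\rangle\cong(\Z/2)^2$, $p=2$.} Let $S=k[v,w,x,y,z]$, where $v,w$ are invariant and
\[\sigma(x,y,z)=(x+v,\,y+w,\,z),\qquad \tau(x,y,z)=(x,\,y+v,\,z+w).\]
Write a cocycle as the pair $(c(\sigma),c(\tau))$. The coboundaries of $x,y,z$ are $(v,0)$, $(w,v)$ and $(0,w)$. The cocycle $c=(w,0)$ is not in their $k$-span, so its class is non-zero. On the two charts of the blow-up of the ideal $(v,w)$, it is the coboundary of $(w/v)x$ and of $y-(v/w)z$, respectively.
\end{proof}

\subsection{Main theorem for linear actions}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Let $P\subset G$ be a Sylow $p$-subgroup. Either $P$ acts trivially on $V$, or $p=|P|=2$ and all Jordan blocks have size $1$ or $p$. In the first case $V/P$ is smooth. In the second it has an acyclic resolution, by Proposition \ref{model}, Lemma \ref{tame} and Theorem \ref{thm2}. The morphism $V/P\to V/G$ is finite of degree dividing $[G:P]$. Now apply Theorem \ref{CR}(2).

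(2) Here $G$ contains $\Z/p$ if $p$ is odd, and a subgroup of order $4$ if $p=2$. By Lemmas \ref{examples} and \ref{induce}, $G$ has a representation with a non-zero effaceable class. Lemma \ref{efface} gives the claim, with $Y'=V'/G$.
\end{proof}

\subsection{Open questions}

\subsubsection{}
Does Theorem \ref{thm1} hold for every subgroup $G\subset S_n$? The first cases not covered are the regular actions of the two groups of order $4$ in characteristic $2$.

\subsubsection{}
Does Theorem \ref{thm1} hold for relative symmetric products of smooth schemes over $\Z_p$, with smooth replaced by regular in the definition of a resolution?

\subsubsection{}
Is every resolution of a strongly $F$-regular variety acyclic?

\end{document}
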